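\documentclass{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\proj}{\operatorname{proj}}

\begin{document}

\title{Reversing increments shows that the expected signature of stopped
Brownian motion has finite radius of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  The expected signature is the moment sequence of a random path.
  Boedihardjo, Diehl, Mezzarobba and Ni proved that its radius of convergence
  is finite for planar Brownian motion stopped on the unit circle.
  We give an elementary proof of their theorem. Reversing the order of the
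  increments on some of the first $n$ unit time intervals produces $2^n$
  Brownian motions. On a suitable event, the alternating sum of one
  coefficient of their signatures is a product of $n$ L\'evy areas.
  The shuffle identity turns this into a geometric lower bound for the expected
  signature at every level divisible by four. The proof uses no differential
  equation, matrix development, martingale or numerical computation.
\end{abstract}

\tableofcontents

\section{Introduction}

The law of a real random variable is determined by its moments if these do not
grow too fast. For a random path, the role of the powers of the variable is
taken by iterated integrals, and one would like to know how fast their
expectations grow.

Let $B=(B^1,B^2)$ be a standard planar Brownian motion started at $0$.
Its \emph{signature} over $[s,t]$ is the formal series of Stratonovich integrals
\[
  S(B)_{s,t} := 1+\sum_{m\ge1}\ \int_{s<r_1<\dots<r_m<t}
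  \circ dB_{r_1}\otimes\dots\otimes\circ dB_{r_m}
  \ \in\ \prod_{m\ge0}(\R^2)^{\otimes m}.
\]
It is a function of the increments of $B$ on $[s,t]$.
For such a series $g$ we write $\proj_m g$ for its term of level $m$, and
$\langle g,w\rangle$ for the coefficient of $e_{i_1}\otimes\dots\otimes e_{i_m}$,
where $w=i_1\cdots i_m$ is a word in the letters $1,2$.
We need two classical identities (see \cite{LCL07,FV10}).
Almost surely they hold for all times at once, and hence also at random times.
\begin{itemize}
  \item \emph{Chen's identity}: $S(B)_{s,u}=S(B)_{s,t}\otimes S(B)_{t,u}$ for
  $s\le t\le u$.
  \item \emph{The shuffle identity}: for a word $w$ of length $m$,
  \[
    \langle S(B)_{s,t},w\rangle^2=\sum_v\langle S(B)_{s,t},v\rangle ,
  \]
  where $v$ runs, with multiplicity, over the $\binom{2m}{m}$ words of length
  $2m$ obtained by interleaving two copies of $w$.
\end{itemize}

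We stop the path on the unit circle, and set
\[
  \tau(B):=\inf\{t\ge0:|B_t|=1\},\qquad
  \Sigma(B):=S(B)_{0,\tau(B)},\qquad
  \Phi(0):=\E[\Sigma(B)].
\]
The coefficients of $\Sigma(B)$ are integrable \cite{LN15}, and the
\emph{expected signature} $\Phi(0)$ is defined coefficient by coefficient.
Its \emph{radius of convergence} is that of the power series
$\sum_m\|\proj_m\Phi(0)\|\,\lambda^m$. Here $\|\cdot\|$ is the projective norm,
although we use only that the norm of a tensor bounds each of its coefficients.

Chevyrev and Lyons \cite[Proposition 6.1]{CL16} showed that an expected signature
with infinite radius of convergence determines the law of the signature.
Lyons and Ni \cite{LN15} showed that the radius of $\Phi(0)$ is positive, which
left the question:
\begin{center}
  Is the radius of convergence of $\Phi(0)$ infinite?
\end{center}
Boedihardjo, Diehl, Mezzarobba and Ni \cite{BDMN21} answered it in the negative.
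They apply the hyperbolic development of \cite{HL10} to a system of PDEs for the
expected signature, solve the resulting equations in Bessel functions, and
locate a pole by rigorous numerical estimates. Li and Ni \cite{LN22} extended
this method to bounded $C^{2,\alpha}$ domains in dimensions $2\le d\le8$.
Recently Zhao \cite[Section 19]{Zha26} used It\^o calculus to bound the radius,
for a general stopping time $\tau$, above and below by multiples of $\sqrt\beta$,
where $\beta=\sup\{b:\E[e^{b\tau}]<\infty\}$. This gives a finite radius for
every bounded open set in dimension $d\ge2$ \cite[Corollary 19.8]{Zha26}.

We show that finiteness already follows from the two identities above and the
symmetries of Brownian motion. We work at one level at a time, and obtain the
theorem of \cite{BDMN21} in the following form.

\begin{theorem*}
  There is a constant $c>0$ such that $\|\proj_{4n}\Phi(0)\|\ge c^n$ for every
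  $n\ge1$. In particular, $\Phi(0)$ has a finite radius of convergence.
\end{theorem*}

The idea is that reversing the order of the increments on a time interval
leaves levels $0$ and $1$ of the signature unchanged, but changes the sign of the
area. Taking the resulting difference on each of $n$ intervals uses up $2n$
levels. At level $2n$ only the product of the $n$ areas survives, whatever the
path does afterwards.

The ingredients have been used before. Reversing increments within a time step
to flip the L\'evy area is the antithetic construction of Giles and Szpruch
\cite{GS14}. Reading off the lowest term of a product of differences of
signatures is familiar from Chen's work on the fundamental group \cite{Che77}.
Bounding a second moment by the expected signature through the shuffle identity
is taken from \cite[Proposition 3.4]{CL16}. The contribution of this note is to
combine them into a lower bound for the stopped signature.

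In Section~\ref{sec:reversal} we describe the reversal, and in
Section~\ref{sec:sum} we compute the alternating sum.
Section~\ref{sec:areas} bounds the product of the areas from below.
The theorem is deduced in Section~\ref{sec:concluding}.

\section{Reversing the increments}
\label{sec:reversal}

For each integer $k\ge1$ define
\[
  \hat B_t:=B_k-(B_{2k-1-t}-B_{k-1}),\qquad t\in[k-1,k].
\]
On each of these intervals $\hat B$ has the same endpoints as $B$, and makes the
same increments in the opposite order. For a set $I$ of positive integers, let
$R_IB$ be the path that equals $\hat B$ on the intervals $[k-1,k]$ with $k\in I$,
and equals $B$ elsewhere. Put
\[
  g_k:=S(B)_{k-1,k},\qquad
  \hat g_k:=S(\hat B)_{k-1,k},\qquad
  a_k:=\langle g_k,12\rangle-\langle g_k,21\rangle .
\]
Thus $a_k$ is twice the L\'evy area of $B$ over $[k-1,k]$.

\begin{lemma}
\label{lem:reversal}
  The process $\hat B$ and all the processes $R_IB$ are standard Brownian
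  motions. Almost surely, $g_k-\hat g_k$ vanishes at levels $0$ and $1$, and
  $\langle g_k-\hat g_k,12\rangle=a_k$.
\end{lemma}

\begin{proof}
  The pieces $(B_{k-1+t}-B_{k-1})_{t\in[0,1]}$ are independent Brownian motions.
  We replace some of them by their images under
  $(W_t)\mapsto(W_1-W_{1-t})$, a map that preserves Wiener measure.
  This proves the first claim.

  Both $g_k$ and $\hat g_k$ equal $1$ at level $0$ and $B_k-B_{k-1}$ at level $1$.
  Let $\xi_1,\dots,\xi_N$ be the increments of $B$ over $N$ equal subintervals
  of $[k-1,k]$. By the trapezoidal rule for Stratonovich integrals,
  \[
    \proj_2 g_k=\lim_{N\to\infty}\Bigl(\,\sum_{i<j}\xi_i\otimes\xi_j
    +\frac12\sum_i\xi_i\otimes\xi_i\Bigr)\qquad\text{in probability}.
  \]
  The increments of $\hat B$ are $\xi_N,\dots,\xi_1$, so the sum for $\hat g_k$ is
  the transpose of this one. Hence
  $\langle\hat g_k,12\rangle=\langle g_k,21\rangle$.
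\end{proof}

\section{An alternating sum of signatures}
\label{sec:sum}

We need an event on which the reversals do not affect the exit time.
Let $Q:=[-\frac13,\frac13]^2$, and note that $2Q$ lies in the open unit disc.
Define
\[
  G_n:=\bigcap_{k=1}^n\bigl\{\,B_k\in Q,\ \text{ and }\
  B_t-B_{k-1}\in Q\text{ for all }t\in[k-1,k]\,\bigr\},
\]
with $G_0$ the whole probability space. Let $w_n:=1212\cdots12$ be the
alternating word of length $2n$.

\begin{lemma}
\label{lem:sum}
  Almost surely on $G_n$,
  \[
    \sum_{I\subset\{1,\dots,n\}}(-1)^{|I|}\,\langle\Sigma(R_IB),w_n\rangle
    =a_1\cdots a_n .
  \]
\end{lemma}

\begin{proof}
  On $G_n$, for $k\le n$ and $t\in[k-1,k]$, both
  \[
    B_t=B_{k-1}+(B_t-B_{k-1})\qquad\text{and}\qquad
    \hat B_t=B_k-(B_{2k-1-t}-B_{k-1})
  \]
  lie in $2Q$. So each of the paths $R_IB$ stays in the open disc up to time $n$,
  and from then on it coincides with $B$. They therefore all have the same exit
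  time $\tau(B)>n$, and the same signature $h:=S(B)_{n,\tau(B)}$ between time $n$
  and the exit.

  By Chen's identity, $\Sigma(R_IB)$ is the product
  $g_1\otimes\dots\otimes g_n\otimes h$ with $g_k$ replaced by $\hat g_k$ for
  $k\in I$. Hence
  \[
    \sum_{I\subset\{1,\dots,n\}}(-1)^{|I|}\,\Sigma(R_IB)
    =(g_1-\hat g_1)\otimes\dots\otimes(g_n-\hat g_n)\otimes h .
  \]
  By Lemma~\ref{lem:reversal}, each of the first $n$ factors vanishes below
  level $2$. A term of level $2n$ must then take level $2$ from each of them, and
  level $0$, which equals $1$, from $h$. The coefficient of $w_n$ is therefore
  $\prod_{k}\langle g_k-\hat g_k,12\rangle=a_1\cdots a_n$.
\end{proof}

\section{A lower bound for the product of areas}
\label{sec:areas}

Set
\[
  p:=\E\bigl[\,|a_1|\,\one\{B_t\in Q\text{ for all }t\in[0,1]\}\bigr].
\]
Then $p>0$, because Brownian motion stays in $Q$ up to time $1$ with positive
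probability, and $a_1\ne0$ almost surely (the L\'evy area has a density
\cite{Lev51}).

\begin{lemma}
\label{lem:areas}
  For every $n\ge1$, one has
  $\E\bigl[\,|a_1\cdots a_n|\,\one_{G_n}\bigr]\ge(p/4)^n$.
\end{lemma}

\begin{proof}
  The Brownian motion $W_t:=B_{n-1+t}-B_{n-1}$ is independent of the path of $B$
  up to time $n-1$. The variable
  $Y:=|a_n|\,\one\{W_t\in Q\text{ for all }t\in[0,1]\}$
  is a function of $W$ and has mean $p$.
  Changing the sign of either coordinate of $W$ changes neither the law of $W$
  nor the value of $Y$. So for every $x\in Q$,
  \[
    \E\bigl[Y\,\one\{x+W_1\in Q\}\bigr]
    =\frac14\,\E\Bigl[Y\sum_{\varepsilon_1,\varepsilon_2=\pm1}
      \one\bigl\{x+(\varepsilon_1W^1_1,\varepsilon_2W^2_1)\in Q\bigr\}\Bigr]
    \ge\frac p4 .
  \]
  Indeed, $W_1\in Q$ whenever $Y\neq0$, and then the sum is at least $1$: choose
  $\varepsilon_1,\varepsilon_2$ so that $x_i\,\varepsilon_iW_1^i\le0$ for $i=1,2$.

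  On $G_{n-1}$ we have $B_{n-1}\in Q$ and
  $|a_n|\one_{G_n}=Y\,\one\{B_{n-1}+W_1\in Q\}$.
  Conditioning on the path up to time $n-1$ thus gives
  \[
    \E\bigl[\,|a_1\cdots a_n|\,\one_{G_n}\bigr]
    \ge\frac p4\,\E\bigl[\,|a_1\cdots a_{n-1}|\,\one_{G_{n-1}}\bigr],
  \]
  and the lemma follows by induction.
\end{proof}

\section{Concluding}
\label{sec:concluding}

\begin{theorem}
\label{thm:main}
  For every $n\ge1$,
  \[
    \|\proj_{4n}\Phi(0)\|\ge(p/32)^{2n}.
  \]
  The radius of convergence of $\Phi(0)$ is thus at most $\sqrt{32/p}<\infty$.
\end{theorem}

\begin{proof}
  Let $Z:=\langle\Sigma(B),w_n\rangle$. By Lemma~\ref{lem:reversal}, each of the
  $2^n$ variables $\langle\Sigma(R_IB),w_n\rangle$ has the same law as $Z$.
  Lemmas~\ref{lem:areas} and~\ref{lem:sum} and the triangle inequality give
  \[
    (p/4)^n\le\E\bigl[\,|a_1\cdots a_n|\,\one_{G_n}\bigr]\le2^n\,\E|Z| .
  \]
  By the shuffle identity, $\E[Z^2]$ is a sum of $\binom{4n}{2n}\le16^n$
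  coefficients of $\proj_{4n}\Phi(0)$. Hence
  \[
    (p/8)^{2n}\le(\E|Z|)^2\le\E[Z^2]\le16^n\,\|\proj_{4n}\Phi(0)\| .
  \]
  This is the stated bound. For $\lambda\ge\sqrt{32/p}$ it shows that every term
  $\|\proj_{4n}\Phi(0)\|\,\lambda^{4n}$ is at least $1$, so the series diverges.
\end{proof}

\begin{remark}
  The same proof works for a Brownian motion in $\R^d$, $d\ge2$, started at any
  point $z$ of a bounded domain $\Gamma$ and stopped on leaving it. No regularity
  of the boundary is needed. Translate so that $z=0$, take $Q=[-r,r]^d$ with
  $r>0$ so small that $2Q\subset\Gamma$, and define $p>0$ with this cube.
  Lemmas~\ref{lem:reversal} and~\ref{lem:sum} are unchanged, and in
  Lemma~\ref{lem:areas} one averages over $2^d$ choices of signs instead of four.
  Level $4n$ of the expected signature then has norm at least
  $(p/2^{d+3})^{2n}$. This recovers the finiteness statements of \cite{LN22}
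  and \cite{Zha26} for exit times.
\end{remark}

\begin{remark}
  The constant in Theorem~\ref{thm:main} is far from optimal. The explicit
  solution in \cite{BDMN21} shows that the radius for the disc is less than $3$,
  and our argument gives neither this value nor the two-sided comparison with
  $\sqrt\beta$ in \cite{Zha26}. On the other hand, a finite radius by itself only
  gives a geometric lower bound along some subsequence of levels.
  Theorem~\ref{thm:main} gives one at every level divisible by four, to be set
  against the upper bound $C^m$ at level $m$ in \cite[Theorem 3.6]{LN15}.
\end{remark}

\end{document}
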